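# The category-valued trace by generators and relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Schaumann and Schweigert showed that every bimodule category over a finite tensor category has a category-valued trace, gave four realizations of it, and proved that it is a representable 3-trace. We give an elementary proof of this theorem over an arbitrary field. We adjoin balancing isomorphisms freely to the projective objects, and a single identity shows that the resulting morphism spaces are finite-dimensional. The trace is therefore the category of modules over an ordinary finite-dimensional algebra. Its realizations follow from the universal property, without algebra objects, coends or monads.

## 1 Introduction

Let $M$ be a finite-dimensional bimodule over an algebra $A$. Its zeroth Hochschild homology $M/[A,M]$ is given by generators and relations, so it has its universal property by construction. It is finite-dimensional because it has a finite spanning set. Its relation to centers is found afterwards, by applying the universal property to linear forms:

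$$(M/[A,M])^*\;\cong\;\{\alpha\in M^*\mid a\alpha=\alpha a\ \text{ for all }a\in A\}.$$

In this paper we carry out the same three steps for a bimodule category $\mathcal M$ over a finite tensor category $\mathcal C$. Here Hochschild homology is replaced by the category-valued trace $\operatorname{tr}\mathcal M$ of [FSS1], the target of the universal right exact balanced functor on $\mathcal M$. The main result of [FSS1] has two parts. The trace exists and has four equivalent realizations [FSS1, Thm. 3.3]. It is also a representable 3-trace on the tricategory of bimodule categories [FSS1, Thm. 5.12], so that there are coherent equivalences

$$\operatorname{tr}(\mathcal M\boxtimes_{\mathcal D}\mathcal N)\;\simeq\;\operatorname{tr}(\mathcal N\boxtimes_{\mathcal C}\mathcal M).$$

We prove these statements as Theorems 3.4 and 4.4. The application to Dijkgraaf–Witten theories and the coherence theorem for abstract 3-traces are separate results of [FSS1], which we do not treat.

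The known proofs start from a twisted center. In [FSS1] the right adjoint of a balanced functor is lifted to this center, and one then takes a left adjoint of the lift. The last step uses that the center is a finite category, which has to be supplied by the structure theory of module categories. The comparison with the relative tensor product rests on that theory as well, through [DSS1, DSS2]. Later treatments [Ko, FSS3, FSS4] use a central monad or comonad. One shows that a (co)end exists, equips it with a (co)monad structure, and identifies its (co)modules with the center.

We start instead from a presentation (Definition 3.1), for which the universal property is formal. What remains is finiteness, and for this an *upper bound* on the morphism spaces suffices. The bound is Lemma 3.2. We never determine these spaces, so there is no product to construct and no associativity to check. The twisted center appears when the universal property is applied to functors into vector spaces, and its finiteness is a consequence. The only general results used are the Yoneda lemma, the Eilenberg–Watts theorem and, for functoriality, the fact that the adjoint of a bimodule functor is a bimodule functor.

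The ingredients have precedents. Presentations of this kind are due to Tambara [Ta]; see also [Co]. The identity behind Lemma 3.2 is the composition law of Ocneanu's tube algebra and of the horizontal trace [BHLZ]. The closest earlier constructions are those of [KT], for pivotal multifusion categories, and of [AGH], where finiteness is deduced from [DSS2]. Working with projective objects is familiar from non-semisimple skein theory [MSWY, BH], and twisted centers are related to cylinder categories, by way of monads, in [KST]. Our contribution is the observation that the presentation on projective objects, together with a spanning argument, replaces the structure theory altogether.

Section 2 fixes conventions and collects formal facts. Section 3 contains the construction, the four realizations and representability. Section 4 treats cyclic invariance. There we keep the idea of [FSS1] that the axioms follow from uniqueness, and reduce all of them to one lemma.

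## 2 Bimodule categories and balanced functors

### 2.1 Finite categories and projective objects

Categories and functors are linear over a field $\Bbbk$, on which we impose no condition. A category is *finite* if it is equivalent to the category $\mathrm{mod}\text{-}R$ of finite-dimensional modules over a finite-dimensional algebra. We put $\mathsf{Vect}=\mathrm{mod}\text{-}\Bbbk$. The letter $\mathcal A$ stands for an arbitrary linear abelian category, and $\mathrm{Rex}$ for categories of right exact functors.

**Lemma 2.1** (Eilenberg–Watts). *Let $\mathcal M$ be finite, and let $\mathcal P\subset\mathcal M$ be a full subcategory of projective objects that contains a generator $P$. Then restriction $\mathrm{Rex}(\mathcal M,\mathcal A)\to\mathrm{Fun}(\mathcal P,\mathcal A)$ is an equivalence.*

*Proof.* Identify $\mathcal M$ with $\mathrm{mod}\text{-}R$ for $R=\mathrm{End}(P)$. A functor on $\{P\}$ is an object $V\in\mathcal A$ with an action of $R$, and it extends as $-\otimes_RV$. Transformations between right exact functors extend uniquely from $P$, because every object is a cokernel of a map $P^r\to P^s$. This settles the case $\mathcal P=\{P\}$. In general every object of $\mathcal P$ is a retract of some $P^r$. Hence $\mathrm{Fun}(\mathcal P,\mathcal A)\to\mathrm{Fun}(\{P\},\mathcal A)$ is fully faithful, and the claim follows. $\square$

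In particular there is an equivalence

$$\mathcal M^{\mathrm{op}}\xrightarrow{\ \simeq\ }\mathrm{Rex}(\mathcal M,\mathsf{Vect}),\qquad X\mapsto h_X:=\mathrm{Hom}(-,X)^*, \tag{2.1}$$

since after evaluation at $P$ this functor becomes the duality between right and left $R$-modules.

Let $\mathcal C$ be a finite tensor category. As in [FSS1], the right dual $c^\vee$ comes with $\mathrm{ev}_c\colon c^\vee\otimes c\to1$ and $\mathrm{coev}_c\colon1\to c\otimes c^\vee$, and ${}^\vee c$ is the left dual. We write

$$\mathsf D(c)=c^{\vee\vee},\qquad \mathsf E(c)={}^{\vee\vee}c .$$

Bimodule categories are finite, with actions exact in each argument. Tensor products and actions are written by juxtaposition, for objects and morphisms alike, and composition of morphisms is written $\circ$. We suppress associativity and unit constraints, as well as the canonical isomorphisms $(cd)^\vee\cong d^\vee c^\vee$ and $({}^\vee c)^\vee\cong c$.

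In every bimodule category there are natural isomorphisms

$$\mathrm{Hom}(amb,n)\;\cong\;\mathrm{Hom}(m,{}^\vee a\,n\,b^\vee). \tag{2.2}$$

They are multiplicative: the isomorphism for a tensor product is the composite of those for its factors. By (2.2) the functor $m\mapsto amb$ has exact adjoints on both sides, so it preserves projective objects and injective objects.

### 2.2 Balanced functors and twisted centers

From now on $\mathcal M$ is a $\mathcal C$-bimodule category. The following notions are those of [FSS1].

**Definition 2.2.** (i) A *balancing* of a functor $F\colon\mathcal M\to\mathcal A$ is a natural family of isomorphisms $\beta_{m,c}\colon F(mc)\to F(cm)$ satisfying

$$\beta_{m,cd}=\beta_{dm,c}\circ\beta_{mc,d},\qquad \beta_{m,1}=\mathrm{id}. \tag{2.3}$$

A transformation is *balanced* if it commutes with the balancings. Right exact balanced functors and balanced transformations form a category $\mathrm{Bal}(\mathcal M,\mathcal A)$.

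(ii) A *category-valued trace* of $\mathcal M$ is a finite category $\operatorname{tr}\mathcal M$ with a functor $B\in\mathrm{Bal}(\mathcal M,\operatorname{tr}\mathcal M)$ such that

$$\mathrm{Rex}(\operatorname{tr}\mathcal M,\mathcal A)\to\mathrm{Bal}(\mathcal M,\mathcal A),\qquad G\mapsto GB,$$

is an equivalence for every $\mathcal A$.

In [FSS1] these equivalences are completed to adjoint equivalences as part of the data. Such a choice is always possible.

**Definition 2.3.** Let $\mathsf S$ be a monoidal autoequivalence of $\mathcal C$. An object of the *twisted center* $\mathcal Z^{\mathsf S}(\mathcal M)$ is an object $X\in\mathcal M$ with natural isomorphisms $\gamma_a\colon aX\to X\,\mathsf S(a)$ satisfying

$$\gamma_{ab}=(\gamma_a\,\mathsf S(b))\circ(a\,\gamma_b),\qquad\gamma_1=\mathrm{id}. \tag{2.4}$$

Its morphisms are the morphisms of $\mathcal M$ that commute with $\gamma$.

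Write ${}^{\mathsf S}\mathcal C$ for the category $\mathcal C$ with the bimodule structure $(a,x,b)\mapsto\mathsf S(a)xb$. Evaluation at $1$ is an equivalence

$$\mathrm{Fun}_{\mathcal C,\mathcal C}({}^{\mathsf S}\mathcal C,\mathcal M)\;\simeq\;\mathcal Z^{\mathsf S}(\mathcal M). \tag{2.5}$$

Indeed, a right module functor $G\colon\mathcal C\to\mathcal M$ is canonically isomorphic to the exact functor $x\mapsto Xx$, where $X=G(1)$. A compatible left module structure $aXx\to X\mathsf S(a)x$ has the form $\gamma_a\,x$, and its axioms are (2.4).

**Lemma 2.4.** *The functor (2.1) lifts to an equivalence $\mathcal Z^{\mathsf D}(\mathcal M)^{\mathrm{op}}\simeq\mathrm{Bal}(\mathcal M,\mathsf{Vect})$.*

*Proof.* A natural family of isomorphisms $h_X(mc)\to h_X(cm)$ is the transpose of a family $\mathrm{Hom}(cm,X)\to\mathrm{Hom}(mc,X)$. By (2.2) and the Yoneda lemma it amounts to natural isomorphisms $\sigma_c\colon{}^\vee c\,X\to Xc^\vee$. Since (2.2) is multiplicative, (2.3) says that $\sigma_1=\mathrm{id}$ and that $\sigma_{cd}$ is the composite

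$${}^\vee d\,{}^\vee c\,X\xrightarrow{\ {}^\vee d\,\sigma_c\ }{}^\vee d\,X\,c^\vee\xrightarrow{\ \sigma_d\,c^\vee\ }X\,d^\vee c^\vee .$$

This is (2.4) for $\gamma_a=\sigma_{a^\vee}$. In the same way, a morphism $X\to Y$ induces a balanced transformation exactly when it commutes with $\gamma$. $\square$

The next statement is needed for only one of the four realizations. It is the categorical Radford theorem of [ENO]. We include the short proof by Nakayama functors, which follows [FSS2], to make clear that it holds over any field.

**Lemma 2.5.** *The bimodule categories ${}^{\mathsf D}\mathcal C$ and ${}^{\mathsf E}\mathcal C$ are equivalent.*

*Proof.* Duality exchanges projective and injective objects, tensoring preserves both classes, and every $x$ is a retract of $xx^\vee x$. So the two classes coincide in $\mathcal C$.

The exact functors $\mathcal C\to\mathsf{Vect}$ are the $h_I$ with $I$ injective, and also the $\mathrm{Hom}(p,-)$ with $p$ projective. Hence $h_{N(p)}\cong\mathrm{Hom}(p,-)$ defines an autoequivalence $N$ of the category of projective objects. Applying (2.2) twice gives

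$$\mathrm{Hom}(apb,y)\cong\mathrm{Hom}(p,{}^\vee a\,y\,b^\vee)\cong h_{N(p)}({}^\vee a\,y\,b^\vee)\cong h_{\mathsf E(a)N(p)\mathsf D(b)}(y).$$

Thus $N(apb)\cong\mathsf E(a)N(p)\mathsf D(b)$, naturally in all arguments and multiplicatively in $a$ and $b$. By Lemma 2.1, the functor $N$, its quasi-inverse and these isomorphisms extend to $\mathcal C$. The equivalence $G=\mathsf EN$ then satisfies $G(\mathsf D(a)xb)\cong\mathsf E(a)G(x)b$, again multiplicatively. $\square$

## 3 The category-valued trace

### 3.1 The trace via generators and relations

We may assume that $\mathcal C$ and $\mathcal M$ are small. Let $\mathcal P\subset\mathcal M$ be the full subcategory of projective objects, which is stable under both actions. Fix projective generators $P$ of $\mathcal M$ and $Q$ of $\mathcal C$.

**Definition 3.1.** The linear category $\mathcal T$ has the same objects as $\mathcal P$. It is obtained from $\mathcal P$ by freely adjoining isomorphisms $t_{p,c}\colon pc\to cp$, for $p\in\mathcal P$ and $c\in\mathcal C$, subject to the relations

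$$t_{q,d}\circ(fg)=(gf)\circ t_{p,c}\qquad\text{for } f\colon p\to q \text{ in }\mathcal P\text{ and } g\colon c\to d\text{ in }\mathcal C, \tag{3.1}$$

$$t_{p,cd}=t_{dp,c}\circ t_{pc,d},\qquad t_{p,1}=\mathrm{id}. \tag{3.2}$$

Naturality of a transformation can be tested on generators. Therefore $\mathrm{Fun}(\mathcal T,\mathcal A)$ is, by definition, the category of functors $\mathcal P\to\mathcal A$ with a balancing.

**Lemma 3.2.** *For all $x,y\in\mathcal P$ the linear map*

$$\mathrm{Hom}_{\mathcal M}(QP,y)\otimes_\Bbbk\mathrm{Hom}_{\mathcal M}(x,PQ)\to\mathrm{Hom}_{\mathcal T}(x,y),\qquad g\otimes f\mapsto g\circ t_{P,Q}\circ f,$$

*is surjective. In particular the morphism spaces of $\mathcal T$ are finite-dimensional.*

*Proof.* Call a morphism *short* if it has the form $g\circ t_{p,c}\circ f$ with $f$ and $g$ in $\mathcal P$. The generators $t_{p,c}$ are short, and so are the morphisms of $\mathcal P$, because $t_{p,1}=\mathrm{id}$. For any $u\colon1\to ed$ in $\mathcal C$, the relations (3.1) and (3.2) give

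$$t_{cpe,d}\circ(cp\,u)\circ t_{p,c}\;=\;t_{cpe,d}\circ t_{ped,c}\circ(p\,u\,c)\;=\;t_{pe,dc}\circ(p\,u\,c). \tag{3.3}$$

*The inverse of $t_{p,c}$ is short.* Take $u=\mathrm{coev}_c$ in (3.3) and compose with $\mathrm{ev}_c\,pc$. By (3.1) and the snake identity,

$$(\mathrm{ev}_c\,pc)\circ t_{cpc,c^\vee}\circ(cp\,\mathrm{coev}_c)\circ t_{p,c}\;=\;t_{pc,1}\circ(pc\,\mathrm{ev}_c)\circ(p\,\mathrm{coev}_c\,c)\;=\;\mathrm{id}.$$

*A composite of short morphisms is short.* Let $k\colon cp\to qd$ be a morphism of $\mathcal P$. Put $e={}^\vee d$ and $u=\mathrm{coev}_e$. By (2.2) we have $k=(k'd)\circ(cp\,u)$ for some $k'\colon cpe\to q$. Then (3.1) and (3.3) give

$$t_{q,d}\circ k\circ t_{p,c}\;=\;(dk')\circ t_{cpe,d}\circ(cp\,u)\circ t_{p,c}\;=\;(dk')\circ t_{pe,dc}\circ(p\,u\,c).$$

It follows that short morphisms span $\mathrm{Hom}_{\mathcal T}(x,y)$.

*One may take $p=P$ and $c=Q$.* Choose epimorphisms $(v_i)\colon P^r\to p$ and $(w_j)\colon Q^s\to c$. The action is right exact, so $(v_iw_j)\colon(PQ)^{rs}\to pc$ is an epimorphism. Since $x$ is projective, every $f\colon x\to pc$ in $\mathcal P$ can be written as $\sum_{i,j}(v_iw_j)\circ f_{ij}$ with $f_{ij}\colon x\to PQ$. By (3.1),

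$$g\circ t_{p,c}\circ f=\sum_{i,j}g\circ(w_jv_i)\circ t_{P,Q}\circ f_{ij}.\qquad\square$$

The last step is the usual way of reducing a coend to a projective generator; compare [KL, Sect. 5.1].

**Proposition 3.3.** *The algebra $\Lambda=\mathrm{End}_{\mathcal T}(P)$ is finite-dimensional, and $\mathrm{mod}\text{-}\Lambda$ is a category-valued trace of $\mathcal M$.*

*Proof.* The first claim is contained in Lemma 3.2. Every object of $\mathcal T$ is a retract of some $P^r$, because this holds in $\mathcal P$. Hence $\mathrm{Hom}_{\mathcal T}(P,-)$ identifies $\mathcal T$ with a full subcategory of projective $\Lambda$-modules that contains $\Lambda$. Consider the restriction functors

$$\mathrm{Rex}(\mathrm{mod}\text{-}\Lambda,\mathcal A)\longrightarrow\mathrm{Fun}(\mathcal T,\mathcal A)\longleftarrow\mathrm{Bal}(\mathcal M,\mathcal A).$$

The left one is an equivalence by Lemma 2.1. The right one is an equivalence by the same lemma. Indeed, each $\beta_{-,c}$ is a transformation between right exact functors on $\mathcal M$, so it extends uniquely from $\mathcal P$. Naturality in $c$, the relations (2.3) and balancedness of a transformation are equations between such transformations, so they can be tested on $\mathcal P$.

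Let $B\in\mathrm{Bal}(\mathcal M,\mathrm{mod}\text{-}\Lambda)$ extend $\mathrm{Hom}_{\mathcal T}(P,-)$. Then $G\mapsto GB$ commutes with the two restrictions up to isomorphism, and so it is an equivalence. $\square$

### 3.2 Realizations of the trace

Let $\mathcal M^\#$ be the category $\mathcal M^{\mathrm{op}}$ with the bimodule structure $(c,m,d)\mapsto{}^\vee d\,m\,{}^\vee c$. Let $\overline{\mathcal C}$ be $\mathcal C$ with the reversed tensor product. The Deligne product $\mathcal C^e=\mathcal C\boxtimes\overline{\mathcal C}$ acts on $\mathcal M$ from the right and on $\mathcal C$ from the left, with $a\boxtimes b$ acting as $m\mapsto bma$ and as $c\mapsto acb$.

**Theorem 3.4.** *Every bimodule category $\mathcal M$ over a finite tensor category $\mathcal C$ has a category-valued trace. Each of the following categories realizes it:*

*(i) the twisted center $\mathcal Z^{\mathsf D}(\mathcal M)$, with $B$ left adjoint to the forgetful functor;*

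*(ii) the category $\mathrm{Bal}(\mathcal M^\#,\mathsf{Vect})$ of right exact balanced functors;*

*(iii) the category $\mathrm{Fun}_{\mathcal C,\mathcal C}({}^{\mathsf D}\mathcal C,\mathcal M)$ of bimodule functors;*

*(iv) the relative tensor product $\mathcal M\boxtimes_{\mathcal C^e}\mathcal C$.*

*Proof.* Existence is Proposition 3.3.

(i) By (2.1), the universal property and Lemma 2.4,

$$(\operatorname{tr}\mathcal M)^{\mathrm{op}}\simeq\mathrm{Rex}(\operatorname{tr}\mathcal M,\mathsf{Vect})\simeq\mathrm{Bal}(\mathcal M,\mathsf{Vect})\simeq\mathcal Z^{\mathsf D}(\mathcal M)^{\mathrm{op}}.$$

Use this equivalence to identify $\operatorname{tr}\mathcal M$ with $\mathcal Z^{\mathsf D}(\mathcal M)$. By its construction there is an isomorphism

$$\mathrm{Hom}_{\mathcal Z^{\mathsf D}(\mathcal M)}(Bm,X)\;\cong\;\mathrm{Hom}_{\mathcal M}(m,X) \tag{3.4}$$

that is natural in $X$, and natural and balanced in $m$.

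(iii) This follows from (i) and (2.5).

(ii) Lemma 2.4 gives $\mathrm{Bal}(\mathcal M^\#,\mathsf{Vect})\simeq\mathcal Z^{\mathsf D}(\mathcal M^\#)^{\mathrm{op}}$. Read in $\mathcal M$, the structure map $\gamma_c$ of an object of $\mathcal Z^{\mathsf D}(\mathcal M^\#)$ is an isomorphism $c^\vee X\to X\,{}^\vee c$. With $a=c^\vee$ it becomes an isomorphism $aX\to X\mathsf E(a)$, and its axioms become (2.4) for $\mathsf E$. So $\mathcal Z^{\mathsf D}(\mathcal M^\#)^{\mathrm{op}}\simeq\mathcal Z^{\mathsf E}(\mathcal M)$. By (2.5) and Lemma 2.5, this category is equivalent to $\mathcal Z^{\mathsf D}(\mathcal M)$.

(iv) Let $H\colon\mathcal M\times\mathcal C\to\mathcal A$ be right exact in each argument. By the universal property of the Deligne product, a $\mathcal C^e$-balancing of $H$ can be specified, and its axioms tested, on the objects $a\boxtimes b$. Such an object is the product of $a\boxtimes1$ and $1\boxtimes b$ in either order. A balancing is therefore a pair of commuting, natural, multiplicative families of isomorphisms

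$$\lambda\colon H(ma,c)\to H(m,ac),\qquad\rho_{b,m,c}\colon H(bm,c)\to H(m,cb).$$

Put $F=H(-,1)$ and use $\lambda$ to identify $H(m,c)$ with $F(mc)$. Then $\lambda$ becomes the identity, and transformations compatible with $\lambda$ become transformations of $F$. The family $\rho$ commutes with $\lambda$ exactly when $\rho_{b,ma,c}=\rho_{b,m,ac}$. This means that $\rho_{b,m,c}=\beta_{mc,b}^{-1}$ for a natural family $\beta_{m,b}\colon F(mb)\to F(bm)$. Multiplicativity of $\rho$ is then (2.3).

Thus sending $F$ to $(m,c)\mapsto F(mc)$ is an equivalence from $\mathrm{Bal}(\mathcal M,\mathcal A)$ to the category of right exact $\mathcal C^e$-balanced functors. Hence $(m,c)\mapsto B(mc)$ has the universal property that defines $\mathcal M\boxtimes_{\mathcal C^e}\mathcal C$. $\square$

**Remark 3.5.** (i) The proof of part (ii) in [FSS1] uses the functors $\mathrm{Hom}(-,X)$, which are left exact on $\mathcal M^{\mathrm{op}}$. For right exact functors, as in the statement, one arrives at $\mathcal Z^{\mathsf E}$ instead of $\mathcal Z^{\mathsf D}$. This is why Lemma 2.5 is needed. The equivalence of these two centers is noted in [FSS4, Sect. 3].

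(ii) Section 3.1 uses only right exactness of the actions. It applies to the Deligne product of a right and a left module category, whose trace is their relative tensor product. So the existence theorem of [DSS2] is a consequence of the argument.

### 3.3 The trace as a representable 2-functor

Let $\mathsf{BimCat}(\mathcal C,\mathcal C)$ be the 2-category of $\mathcal C$-bimodule categories, right exact bimodule functors and bimodule transformations. Let $\mathsf{Cat}$ be the 2-category of linear categories.

For a right exact bimodule functor $F\colon\mathcal M\to\mathcal N$, the functor $B_{\mathcal N}F$ is balanced. The universal property therefore gives a right exact functor $\operatorname{tr}F$ with a balanced isomorphism

$$\theta_F\colon B_{\mathcal N}F\to(\operatorname{tr}F)B_{\mathcal M}, \tag{3.5}$$

and this pair is unique up to unique isomorphism. Compatibility with $\theta$ determines the values of $\operatorname{tr}$ on transformations, as well as its composition and unit constraints.

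On the other hand, any bimodule functor $F$ acts on twisted centers by $(X,\gamma)\mapsto(FX,F\gamma)$. This makes $\mathcal Z^{\mathsf D}$ a strict 2-functor.

**Proposition 3.6.** *In realization (i), the functoriality given by the universal property is that of $\mathcal Z^{\mathsf D}$. Hence $\operatorname{tr}$ is a 2-functor $\mathsf{BimCat}(\mathcal C,\mathcal C)\to\mathsf{Cat}$, represented by ${}^{\mathsf D}\mathcal C$.*

*Proof.* A right exact bimodule functor $F$ has a right adjoint $F^r$. This is again a bimodule functor, and the unit and counit are bimodule transformations [DSS2, Sects. 1.2 and 2.1]. So $F$ and $F^r$ induce adjoint functors between twisted centers. For $Y\in\mathcal Z^{\mathsf D}(\mathcal N)$, together with (3.4) this gives

$$\mathrm{Hom}_{\mathcal Z}(FBm,Y)\cong\mathrm{Hom}_{\mathcal Z}(Bm,F^rY)\cong\mathrm{Hom}_{\mathcal M}(m,F^rY)\cong\mathrm{Hom}_{\mathcal N}(Fm,Y)\cong\mathrm{Hom}_{\mathcal Z}(BFm,Y).$$

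Each step is balanced in $m$. For the first this is naturality, and the second and fourth are instances of (3.4). The third applies $F$ and then composes with the counit. Here $F$ preserves the actions, the duality morphisms and $\gamma$, from which the balancing of Lemma 2.4 is built, and the counit is a morphism in $\mathcal Z^{\mathsf D}(\mathcal N)$.

By the Yoneda lemma we obtain a balanced isomorphism $\theta_F\colon BFm\to FBm$. If $\eta$ is the unit of (3.4), then $\theta_F$ is characterized by $\theta_F\circ\eta_{Fm}=F(\eta_m)$. This formula shows that $\theta_F$ is natural in $F$, that $\theta_{\mathrm{id}}=\mathrm{id}$, and that $\theta_{GF}=G\theta_F\circ\theta_GF$. The first claim follows. The second follows because (2.5) is 2-natural in $\mathcal M$. $\square$

## 4 Cyclic invariance

### 4.1 Cyclic strings of bimodule categories

We write $\Box$ for the relative tensor product and $(m,n)\mapsto m\Box n$ for its universal functor, which is a balanced bimodule functor. This product is the composition in the tricategory $\mathsf{BimCat}$ [Sch], whose structure is defined by the universal property in the following way.

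The functors $F\Box G$, the associator $a$, the unitors $l,r$ and their weak inverses $a^-,l^-,r^-$ come with isomorphisms

$$\begin{gathered}(F\Box G)(m\Box n)\cong Fm\Box Gn,\qquad a((k\Box m)\Box n)\cong k\Box(m\Box n),\\ l(c\Box m)\cong cm,\qquad l^-(m)\cong1\Box m,\end{gathered} \tag{4.1}$$

and likewise for $a^-$, $r$ and $r^-$. These isomorphisms respect all balancings and the outer actions. Under them, the constraint 3-morphisms of $\mathsf{BimCat}$ become identities on $\Box$-products of objects, where each factor from a unit bimodule is taken to be $1$.

**Definition 4.1.** A *cyclic string* is a family of $(\mathcal C_{i-1},\mathcal C_i)$-bimodule categories $\mathcal M_i$, indexed by $i\in\mathbb Z/n$.

(i) A *cone* on the string is a multi-balanced functor $H\colon\prod_i\mathcal M_i\to\mathcal A$ that is right exact in each argument. Multi-balanced means that at each junction there are natural isomorphisms

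$$H(\dots,m_ic,m_{i+1},\dots)\to H(\dots,m_i,cm_{i+1},\dots),\qquad c\in\mathcal C_i,$$

which are multiplicative as in (2.3), and that those at different junctions commute. For $n=1$ this is Definition 2.2(i).

(ii) The cone $H$ is *universal* if, for every $\mathcal A'$, composition with $H$ is an equivalence from $\mathrm{Rex}(\mathcal A,\mathcal A')$ to the category of cones with values in $\mathcal A'$ and balanced transformations.

(iii) A *map* of cones $H\to H'$ is a right exact functor $G$ with a balanced isomorphism $\xi\colon GH\to H'$. A transformation $\tau$ between parallel maps $(G,\xi)$ and $(G',\xi')$ is *compatible* if $\xi'\circ\tau H=\xi$.

Maps of cones compose. Compatible transformations are closed under composition, inversion and whiskering by maps.

A *word* $w$ is a way of cutting the string open, inserting unit bimodules and bracketing. It determines a bimodule category $w(\mathcal M_1,\dots,\mathcal M_n)$ and a cone with values in its trace,

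$$B_w(m_1,\dots,m_n)=B\big(w(m_1,\dots,m_n)\big).$$

Here $1$ is placed in every inserted factor, and $c$ is moved across such a factor by $c1=1c$. By (3.5) and (4.1), the trace of an associator, a unitor or one of their inverses, applied to any subword, is a map $B_w\to B_{w'}$. The traces of the constraint 3-morphisms are compatible.

**Lemma 4.2.** *Each cone $B_w$ is universal. Hence it admits a map to every cone $H$ on the same string. Between any two maps $B_w\to H$ there is exactly one compatible transformation, and it is invertible.*

*Proof.* Let $n\ge2$. We claim that restriction along $\mathcal M_i\times\mathcal M_{i+1}\to\mathcal M_i\Box\mathcal M_{i+1}$ is an equivalence from cones on the shortened string to cones on the original one.

With all other arguments fixed, a cone descends to $\mathcal M_i\Box\mathcal M_{i+1}$ by the universal property of $\Box$. A morphism in another argument, a balancing at another junction, and a balanced transformation of cones each give a transformation that is balanced at the $i$-th junction. They therefore descend uniquely, and equations between them can be tested before descent. Right exactness in the other arguments persists, because descent is an equivalence between functor categories in which cokernels are computed objectwise. This proves the claim.

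For words without inserted units, universality now follows by induction from the case $n=1$. Inserted units are removed by traces of unitors, which are equivalences and maps of cones. Finally, by universality there is exactly one $\tau$ with $\tau B_w=\xi'^{-1}\circ\xi$, and it is invertible. $\square$

### 4.2 The 3-trace

We recall the definition from [FSS1, Def. 5.1] in the case at hand, leaving associators implicit.

**Definition 4.3.** A *3-trace* on $\mathsf{BimCat}$ with values in $\mathsf{Cat}$ consists of 2-functors $\operatorname{tr}\colon\mathsf{BimCat}(\mathcal C,\mathcal C)\to\mathsf{Cat}$, pseudo-natural adjoint equivalences

$$\varphi(\mathcal M,\mathcal N)\colon\operatorname{tr}(\mathcal M\Box\mathcal N)\to\operatorname{tr}(\mathcal N\Box\mathcal M),$$

and invertible modifications

$$\nu(\mathcal K,\mathcal M,\mathcal N)\colon\ \varphi(\mathcal N\Box\mathcal K,\mathcal M)\,\varphi(\mathcal K\Box\mathcal M,\mathcal N)\Rightarrow\varphi(\mathcal K,\mathcal M\Box\mathcal N),$$

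$$\kappa(\mathcal M)\colon\ \operatorname{tr}(r)\,\varphi(\mathcal C,\mathcal M)\operatorname{tr}(l^-)\Rightarrow\mathrm{id}.$$

They are subject to two axioms.

(A1) For four cyclically composable bimodule categories, abbreviated $4,3,2,1$, the two isomorphisms

$$\varphi(214,3)\,\varphi(143,2)\,\varphi(432,1)\Rightarrow\varphi(4,321)$$

obtained by applying $\nu$ twice are equal.

(A2) Let $\epsilon(\mathcal M,\mathcal N)\colon\mathrm{id}\Rightarrow\varphi(\mathcal N,\mathcal M)\varphi(\mathcal M,\mathcal N)$ be pasted from $\kappa(\mathcal M\Box\mathcal N)^{-1}$, $\nu(\mathcal C,\mathcal M,\mathcal N)^{-1}$, the naturality cells of $\varphi$ at the unitors, and the unit constraints of $\mathsf{BimCat}$. Then $\epsilon(\mathcal M,\mathcal N)$ and $\epsilon(\mathcal N,\mathcal M)^{-1}$ satisfy the snake identities.

**Theorem 4.4.** *The category-valued trace is a 3-trace on $\mathsf{BimCat}$ with values in $\mathsf{Cat}$. It is represented by the bimodule categories ${}^{\mathsf D}\mathcal C$.*

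*Proof.* The 2-functors and their representability are given by Proposition 3.6.

*The equivalences $\varphi$.* The functors $B(m\Box n)$ and $B(n\Box m)$ are universal cones on the same cyclic string. Choose a map $\varphi(\mathcal M,\mathcal N)$ from the first to the second, so that there is a balanced isomorphism

$$\varphi(\mathcal M,\mathcal N)\,B(m\Box n)\cong B(n\Box m).$$

Substituting subwords for $m$ and $n$, including subwords made of units, keeps this isomorphism balanced. Such substitutions also preserve compatibility of transformations. So every instance of $\varphi$ between traces of words is a map $B_w\to B_{w'}$.

For right exact bimodule functors $F\colon\mathcal M\to\mathcal M'$ and $G\colon\mathcal N\to\mathcal N'$, the functors

$$\operatorname{tr}(G\Box F)\,\varphi(\mathcal M,\mathcal N)\qquad\text{and}\qquad\varphi(\mathcal M',\mathcal N')\operatorname{tr}(F\Box G)$$

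are both maps from the cone $B(m\Box n)$ to the cone $B(Gn\Box Fm)$. We take the compatible isomorphism between them as the naturality cell of $\varphi$. It is natural with respect to bimodule transformations $\alpha\colon F\Rightarrow F'$ and $\delta\colon G\Rightarrow G'$. Indeed, both sides of the required equation restrict to $B(\delta_n\Box\alpha_m)$, and restriction along a universal cone is faithful.

*The modifications.* The source and target of $\nu(\mathcal K,\mathcal M,\mathcal N)$ are maps from the cone $B((k\Box m)\Box n)$ to the cone $B((m\Box n)\Box k)$. The source of $\kappa(\mathcal M)$ acts as

$$B(m)\mapsto B(1\Box m)\mapsto B(m\Box1)\mapsto B(m),$$

so, like the identity, it is a map from the cone $B$ to itself. We define $\nu$ and $\kappa$ to be the compatible isomorphisms provided by Lemma 4.2.

*The axioms.* It remains to check that the naturality cells of $\varphi$ respect composites and identities, that $\nu$ and $\kappa$ are modifications, and that (A1) and (A2) hold. Each of these conditions equates two transformations between the same pair of maps out of a cone $B_w$. Both transformations are pasted from compatible ones, so they are compatible, and by Lemma 4.2 they are equal.

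For the same reason $\epsilon$ is a modification. By (A2) it makes $\varphi$ a pseudo-natural adjoint equivalence. $\square$

**Remark 4.5.** The same argument gives coherence for cyclic strings of any length. Consider two formal composites of rotations, associators and unitors that lead from a word $w$ to a word $w'$. They are maps $B_w\to B_{w'}$, so there is a unique compatible isomorphism between them, and every formal pasting of structural cells between them equals it. For the category-valued trace, no passage to a Gray category is needed.
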